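\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HTP}{\operatorname{HTP}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[As Easy as $\Q$, without Priority]{As Easy as $\Q$, without Priority:\\
Hilbert's Tenth Problem for Subrings of the Rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisentr\"ager, Miller, Park and Shlapentokh used a priority construction to
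show that every computable real number $r\in[0,1]$ is the lower density of a
computably enumerable set $\calS$ of primes for which Hilbert's Tenth Problem
over $\Z[\calS^{-1}]$ is Turing equivalent to Hilbert's Tenth Problem
over~$\Q$. We give a short proof in which $\calS$ is defined by a formula,
obtained by iterating a bound on the heights of smallest solutions. There is
no priority argument, and the only results we quote are textbook facts of
number theory.

The same bound yields their theorems on partitions of the rational primes and
on subrings of $\Q$ of prescribed Turing degree.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

For a ring $R\subseteq\Q$, Hilbert's Tenth Problem over $R$ is the problem of
deciding membership in the set $\HTP(R)$ of polynomials with integer
coefficients that have a root in $R$. By the work of Davis, Putnam and
Robinson~\cite{DPR61} and Matiyasevich~\cite{Mat70}, $\HTP(\Z)$ is as hard as
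the Halting Problem. Every subring of $\Q$ has the form $\Z[\calS^{-1}]$ for a
set $\calS$ of primes, and Poonen~\cite{Poo03} extended undecidability to
certain computable sets $\calS$ of density one.

Eisentr\"ager, Miller, Park and Shlapentokh~\cite{EMPS17} compared these rings
with $\Q$ itself. Our purpose is to give a simpler proof of their main result,
\cite[Theorem~3.17]{EMPS17}. As they do, we call a real number
\emph{computable} if it is the limit of a computable sequence of rationals,
with no condition on the rate of convergence.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $r\in[0,1]$ be computable. Then some computably enumerable set $\calS$ of
primes has lower density $r$ and satisfies
$\HTP(\Z[\calS^{-1}])\equiv_T\HTP(\Q)$.
\end{theorem*}

The difficulty is to make $\calS$ computably enumerable. The proof in
\cite{EMPS17} enumerates $\calS$ by a priority construction, in which each
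polynomial must respect a changing list of protected primes. The lengths of
these lists are given by a function subject to three conditions. Separate
inductions then show that the lists stabilize, that $\HTP(\Q)$ computes the
stages at which they do so, and that a function adapted to the density
requirement meets the three conditions
\cite[Proposition~3.6, Theorem~3.9, Proposition~3.14]{EMPS17}.

A second route has recently become available. A preprint of
OpenAI~\cite{OAI26} gives $\HTP(\Q)$ the degree of the Halting Problem, and a
preprint of Bhargava and Burungale~\cite{BB26} gives a diophantine definition
of $\Z$ in $\Q$. By either result, every computably enumerable $\calS$
satisfies $\HTP(\Z[\calS^{-1}])\equiv_T\HTP(\Q)$. This deduces the theorem
from a much deeper one: \cite{BB26}, for instance, needs Matiyasevich's
theorem, the Green--Tao theorem, a rank criterion for congruent number curves,
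and height bounds for abelian surfaces. We use none of this work.

Our proof rests on one observation. Let $p_i$ be the $i$-th prime, and let
$h(n)$ bound the heights of the smallest roots of the first $n$ polynomials,
\emph{under every possible choice} of which of $p_1,\ldots,p_n$ are forbidden
in denominators. If a ring inverts all $p_i$ with $n<i\leq h(n)$, then a
search up to height $h(n)$ decides those $n$ polynomials in that ring,
whichever other primes it inverts. So there is nothing to protect, and we can
take
\[
a_0=2,\qquad a_{k+1}=h(a_k^2),\qquad
\calS=\calC\cup\Bigl\{p_i : i\notin\bigcup_{k}\,(a_k,a_k^2]\Bigr\},
\]
where $\calC$ is a computable set of density $r$. Although this definition
uses an oracle, the set it defines is already computably enumerable.

The three properties of $\calS$ are checked in \S\ref{sec:examples}. The
number theory is in \S\ref{sec:semilocal}, where integrality at an odd prime
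is defined by one quadratic equation. This replaces the appeal in
\cite[\S5]{EMPS17} to Koenigsmann's definitions~\cite{Koe16}.

The method also recovers the other theorems about $\Q$ stated in the
introduction of \cite{EMPS17}. Partitions of the primes are treated in
\S\ref{sec:complements}. In \S\ref{sec:degrees} we prove the following, whose
case $r=0$ is \cite[Theorem~4.1]{EMPS17}.

\begin{theorem*}[Theorem~\ref{thm:B}]
Let $r\in[0,1]$ be computable, and let $B\geq_T\HTP(\Q)$ be computably
enumerable. Then some computably enumerable set $\calS$ of primes has lower
density $r$ and satisfies $\calS\equiv_T\HTP(\Z[\calS^{-1}])\equiv_T B$.
\end{theorem*}

Neither supplement is needed for the main theorem. We do not treat the
analogues for number fields in \cite[\S6]{EMPS17}.

Several ideas below come from earlier work. Testing a polynomial in a
semilocal subring of $\Q$ is the basic idea of \cite{EMPS17}.
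Miller~\cite[\S3]{Mil16} isolated it in the notion of an \emph{HTP-generic}
set, and our sets are of this kind. Obtaining genericity from infinitely many
long intervals is familiar from Talagrand's description of meager
filters~\cite{Tal80}. The function $h$ is a settling-time function, and the
proof of Proposition~\ref{prop:ce} adapts the classical reasoning behind
deficiency sets and retraceable sets \cite{Dek54,DM58}. Defining integrality
by ternary quadratic forms is due to Julia Robinson~\cite{Rob49}. Our
contribution is the choice of $h$, and the observation that iterating it
replaces the whole priority construction.

\section{Some conventions from computability theory}
\label{sec:conventions}

A set is \emph{computably enumerable} (c.e.) if it has the form
$\{i:\exists s\ D(i,s)\}$ for a decidable relation $D$. For sets or functions
$A$ and $B$, we write $A\leq_T B$ if an algorithm with access to $B$ computes
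$A$, and $A\equiv_T B$ if also $B\leq_T A$.

Let $\calP=\{p_1<p_2<\cdots\}$ be the set of primes. The \emph{lower} and
\emph{upper densities} of $\calS\subseteq\calP$ are the $\liminf$ and
$\limsup$ of
\[
\rho_n(\calS)=\frac{|\calS\cap\{p_1,\ldots,p_n\}|}{n}.
\]
When they agree, their common value is the \emph{density} of $\calS$.
Intervals always consist of integers.

Let $f_1,f_2,\ldots$ be an effective list of all polynomials with integer
coefficients, each in finitely many variables. Rational numbers are written in
lowest terms. The \emph{height} of a tuple of rationals is the largest
absolute value of its numerators and denominators. Given $e$ and $s$, a finite
search finds all rational roots of $f_e$ of height at most $s$.

\section{Rings $R$ with $\HTP(R)\equiv_T\HTP(\Q)$}
\label{sec:examples}

\subsection{Defining the ring with an $\HTP(\Q)$-oracle}
\label{sec:oracle}

\begin{definition}
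\label{def:h}
An \emph{$n$-problem} is a pair $(f_e,\calF)$ with $e\leq n$ and
$\calF\subseteq\{p_1,\ldots,p_n\}$. A \emph{solution} is a rational root of
$f_e$ with no denominator divisible by a prime in $\calF$. Let $h(n)$ be the
least integer $m>n$ such that every solvable $n$-problem has a solution of
height at most $m$.
\end{definition}

There are finitely many $n$-problems, so $h(n)$ exists. An oracle for
$\HTP(\Q)$ tells us which of them are solvable
(Proposition~\ref{prop:semilocal} below), and for each of those a search finds
a solution of least height. Hence $h\leq_T\HTP(\Q)$.

\begin{lemma}
\label{lem:small}
Suppose that $\calS\subseteq\calP$ contains every $p_i$ with $n<i\leq h(n)$.
If $e\leq n$ and $f_e$ has a root in $\Z[\calS^{-1}]$, then it has a root in
$\Z[\calS^{-1}]$ of height at most $h(n)$.
\end{lemma}

\begin{proof}
Put $\calF=\{p_1,\ldots,p_n\}-\calS$. The given root solves the $n$-problem
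$(f_e,\calF)$, which therefore has a solution $\vec x$ of height at most
$h(n)$. Let $p_i$ divide a denominator of $\vec x$, so that $i<p_i\leq h(n)$.
If $i\leq n$, then $p_i\in\calS$ because $p_i\notin\calF$. If $i>n$, then
$p_i\in\calS$ by hypothesis.
\end{proof}

Now fix any computable set $\calC\subseteq\calP$, and define
\begin{equation}
\label{eq:S}
a_0=2,\qquad a_{k+1}=h(a_k^2),\qquad
G=\bigcup_{k\geq0}\,(a_k,a_k^2],\qquad
\calS=\calC\cup\{p_i:i\notin G\}.
\end{equation}
Note that $a_0<a_0^2<a_1<a_1^2<\cdots$.

\begin{prop}
\label{prop:equiv}
We have $\HTP(\Z[\calS^{-1}])\leq_T h$, and consequently
$\HTP(\Z[\calS^{-1}])\equiv_T\HTP(\Q)$.
\end{prop}

\begin{proof}
From $h$ we compute the increasing sequence $(a_k)$, and hence $\calS$. Given
$e$, choose $k$ with $n=a_k^2\geq e$. The interval $(n,h(n)]=(a_k^2,a_{k+1}]$
is disjoint from $G$, so Lemma~\ref{lem:small} applies. To decide whether
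$f_e\in\HTP(\Z[\calS^{-1}])$, it is thus enough to list the rational roots of
$f_e$ of height at most $h(n)$ and check whether one of them lies in
$\Z[\calS^{-1}]$.

The equivalence follows because $h\leq_T\HTP(\Q)$, while
$\HTP(\Q)\leq_T\HTP(R)$ for every subring $R$ of $\Q$
(Proposition~\ref{prop:lower} below).
\end{proof}

\subsection{Enumerating $\calS$ without the oracle}
\label{sec:ce}

\begin{prop}
\label{prop:ce}
The set $\calS$ is computably enumerable.
\end{prop}

\begin{proof}
Define $h_s(n)$ as in Definition~\ref{def:h}, but consider only those
$n$-problems that have a solution of height at most $s$. This is a computable
function of $(s,n)$, and $h_s(n)>n$. If $s\geq h(n)$, then every solvable
$n$-problem is considered, so $h_s(n)=h(n)$.

Define $a_{k,s}$ and $G_s$ by \eqref{eq:S}, with $h_s$ in place of $h$. Since
$a_{k,s}$ is computable and strictly increasing in $k$, the relation
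$i\in G_s$ is decidable. Moreover,
\begin{equation}
\label{eq:agree}
s\geq a_k\quad\Longrightarrow\quad a_{j,s}=a_j\ \text{ for all } j\leq k.
\end{equation}
Indeed, for each $j<k$ we then have $s\geq a_{j+1}=h(a_j^2)$, so that
$h_s(a_j^2)=a_{j+1}$. As $\calC$ is computable, it now suffices to show that
\[
i\notin G\iff(\exists s\geq i)\ \ i\notin G_s .
\]

If $i\in G$, then $a_k<i\leq a_k^2$ for some $k$. For every $s\geq i$ we have
$a_{k,s}=a_k$ by \eqref{eq:agree}, and so $i\in G_s$. If $i\notin G$, take
$s=a_k$ for some $k$ with $a_k\geq i$. By \eqref{eq:agree}, the sets $G_s$ and
$G$ agree on $[1,a_k]$, and so $i\notin G_s$.
\end{proof}

\subsection{Prescribing the lower density}
\label{sec:density}

\begin{theorem}
\label{thm:main}
Let $r\in[0,1]$ be computable. Then some c.e.\ set $\calS$ of primes has lower
density $r$ and satisfies $\HTP(\Z[\calS^{-1}])\equiv_T\HTP(\Q)$.
\end{theorem}

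\begin{proof}
We first need a computable set of density $r$. Such sets are known to exist
\cite{EES11,JS12}, and here is one. Write $r=\lim r_n$ for a computable
sequence of rationals, truncated so as to lie in $[0,1]$. Put $c_0=0$ and
\[
c_n=\lfloor r_1+\cdots+r_n\rfloor,\qquad \calC=\{p_n:c_n>c_{n-1}\}.
\]
Since $c_n-c_{n-1}\in\{0,1\}$, we have $\rho_n(\calC)=c_n/n\to r$.

Define $\calS$ by \eqref{eq:S}. By Propositions~\ref{prop:equiv}
and~\ref{prop:ce}, only its lower density remains to be checked. This is at
least $r$, because $\calS\supseteq\calC$. For $n=a_k^2$, at most $a_k$ of the
first $n$ primes lie in $\calS-\calC$, so
$\rho_n(\calS)\leq\rho_n(\calC)+1/a_k$. Letting $k\to\infty$ shows that the
lower density is at most $r$.
\end{proof}

\subsection{Complementary rings}
\label{sec:complements}

Lemma~\ref{lem:small} also gives the partitions of
\cite[Theorem~3.18 and Corollary~3.19]{EMPS17}. As there, the parts are not
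claimed to be c.e.

\begin{theorem}
\label{thm:complements}
Let $2\leq m\leq\infty$. There is a partition of $\calP$ into $m$ sets
$\calS_j$, uniformly computable from $\HTP(\Q)$, each of which has upper
density $1$ and lower density $0$ and satisfies
$\HTP(\Z[\calS_j^{-1}])\equiv_T\HTP(\Q)$.
\end{theorem}

\begin{proof}
Cut $\calP$ into the blocks $\calJ_0=\{p_i:i\leq a_0^2\}$ and
$\calJ_{k+1}=\{p_i:a_k^2<i\leq a_{k+1}^2\}$. Distribute the blocks among the
sets $\calS_j$ by a computable rule on their indices, so that each $\calS_j$
receives infinitely many. The $\calS_j$ are then uniformly computable from
$h$.

Whenever $\calJ_{k+1}\subseteq\calS_j$, Lemma~\ref{lem:small} applies to
$\calS_j$ with $n=a_k^2$. This happens for arbitrarily large $k$, so the
Turing equivalence follows as in Proposition~\ref{prop:equiv}. For
$N=a_{k+1}^2$ we have $\rho_N(\calJ_{k+1})>1-1/a_{k+1}$. Each $\calS_j$
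contains infinitely many blocks and omits infinitely many, which gives both
densities.
\end{proof}

\section{Rings $R$ with $R\equiv_T\HTP(R)$ of prescribed degree}
\label{sec:degrees}

To code a given c.e.\ set into the ring, we lengthen the list of problems.

\begin{theorem}
\label{thm:B}
Let $r\in[0,1]$ be computable, and let $B\subseteq\Z_{>0}$ be a c.e.\ set with
$\HTP(\Q)\leq_T B$. Then some c.e.\ set $\calS$ of primes has lower density
$r$ and satisfies $\calS\equiv_T\HTP(\Z[\calS^{-1}])\equiv_T B$.
\end{theorem}

\begin{proof}
Write $B$ as the union of a computable sequence of finite sets
$B_1\subseteq B_2\subseteq\cdots$. For each $x\leq n$, add an $n$-problem
whose solutions are the integers $t$ with $x\in B_t$, the height of $t$ being
$t$. Define $h$ and $h_s$ from the longer list. Then $h\leq_T B$, and
\begin{equation}
\label{eq:B}
B\cap[1,n]=B_t\cap[1,n]\qquad\text{whenever } t\geq h(n).
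\end{equation}
From the set $\calC$ of Theorem~\ref{thm:main}, delete the primes $p_i$ for
which $i$ is a square. This does not change its density. Now define $\calS$ by
\eqref{eq:S}. The proofs in \S\ref{sec:examples} show, without change, that
$\calS$ is c.e., that it has lower density $r$, and that
$\HTP(\Z[\calS^{-1}])\leq_T h\leq_T B$. The polynomials $pX-1$ show that
$\calS\leq_T\HTP(\Z[\calS^{-1}])$.

It remains to compute $B$ from $\calS$. The set $\calP-\calS$ is infinite,
since it contains $p_i$ for every $i=a_k^2$. Given $x$, we can therefore use
$\calS$ to find $i\geq x$ and $t>i^2$ with $p_i,p_t\notin\calS$. Both $i$ and
$t$ lie in $G$. If $a_k<i\leq a_k^2$, then $t>a_k^2$, so $t$ lies in a later
interval of $G$, and $t>a_{k+1}=h(a_k^2)$. Since $x\leq a_k^2$, it follows
from \eqref{eq:B} that $x\in B$ if and only if $x\in B_t$.
\end{proof}

\section{Comparing $\HTP(\Q)$ with $\HTP(R)$ for semilocal rings
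$R\subseteq\Q$}
\label{sec:semilocal}

We now prove the two reductions used in \S\ref{sec:oracle}. Both are known
(see \cite[\S5]{EMPS17}), and the proofs do not depend on the preceding
sections. The first holds for all subrings, by the usual homogenization
argument, as in \cite[\S1]{Mil16}.

\begin{prop}
\label{prop:lower}
If $R$ is a subring of $\Q$, then $\HTP(\Q)\leq_T\HTP(R)$.
\end{prop}

\begin{proof}
Let $f(X_1,\ldots,X_m)$ have degree at most $d$, and put
$D=1+Y_1^2+\cdots+Y_4^2$. The polynomial $D$ never vanishes over $\Q$, and by
Lagrange's four-square theorem it takes every positive integer value over
$\Z$. Hence $f$ has a rational root if and only if the polynomial
$D^df(X_1/D,\ldots,X_m/D)$ has a root in $R$.
\end{proof}

For the second we use quadratic reciprocity, Dirichlet's theorem on primes in
arithmetic progressions, and the following facts from
\cite[Chapters~II--IV]{Ser73}.

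\begin{itemize}
\item[(a)] For an odd prime $\ell$, an $\ell$-adic unit is a square in
$\Q_\ell$ if it is a square modulo $\ell$. An integer congruent to $1$ modulo
$8$ is a square in $\Q_2$.
\item[(b)] For an odd prime $\ell$, a diagonal ternary quadratic form whose
coefficients are $\ell$-adic units has a nontrivial zero over $\Q_\ell$.
\item[(c)] A nondegenerate quadratic form with a nontrivial zero over
$\Q_\ell$ represents every element of $\Q_\ell$.
\item[(d)] (Hasse--Minkowski.) A nondegenerate quadratic form over $\Q$
represents $c\in\Q^\times$ if and only if it does so over $\R$ and over every
$\Q_\ell$.
\item[(e)] A positive integer is a sum of three rational squares if and only
if it is not of the form $4^j(8k+7)$ with integers $j,k\geq0$.
\end{itemize}

Write $\Z_{(p)}$ for the ring of rationals with denominator prime to $p$. The
first part of the next lemma is an observation of Julia Robinson, and the
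second is a positive definite variant of her equations in \cite[\S3]{Rob49}.

\begin{lemma}
\label{lem:local}
Let $t\in\Q$.
\begin{enumerate}
\item We have $t\in\Z_{(2)}$ if and only if $x^2+y^2+z^2=2+7t^2$ is solvable
in $\Q$.
\item Let $p$ be an odd prime and $u>0$ a quadratic nonresidue modulo $p$. Let
$q$ be a prime with $q\equiv-1\pmod 8$ and $q\equiv-u\pmod p$. Then
$t\in\Z_{(p)}$ if and only if
\begin{equation}
\label{eq:form}
x^2+qy^2+pz^2=1+put^2
\end{equation}
is solvable in $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $t=a/b$ in lowest terms. The integer $b^2(2+7t^2)=2b^2+7a^2$ is $1$
or $2$ modulo $4$ when $b$ is odd, and is $7$ modulo $8$ when $b$ is even.
Apply (e).

(2) The form $x^2+qy^2+pz^2$ has a nontrivial zero over $\Q_\ell$ for every
prime $\ell\neq p$. For $\ell\nmid 2pq$ this is (b). For $\ell=2$ it holds
because $-q$ is a square in $\Q_2$. For $\ell=q$ it holds because $-p$ is a
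square in $\Q_q$: as $q\equiv3\pmod4$, reciprocity gives
\[
\left(\frac{-p}{q}\right)=-\left(\frac{p}{q}\right)
=-\left(\frac{-q}{p}\right)=-\left(\frac{u}{p}\right)=1.
\]
By (c), equation \eqref{eq:form} is solvable in all these fields. It is
solvable in $\R$ because its right side is positive. So by (d), it is solvable
in $\Q$ exactly when it is solvable in $\Q_p$.

If $t\in\Z_{(p)}$, then $1+put^2$ is a square in $\Q_p$ by (a), and there is a
solution with $y=z=0$. If $t\notin\Z_{(p)}$, then $1+(put^2)^{-1}$ is a square
in $\Q_p$ by (a), so $1+put^2=puw^2$ for some $w\in\Q_p^\times$. Equation
\eqref{eq:form} becomes
\[
x^2+qy^2=-p\,(z^2-uw^2).
\]
For a nonresidue $v$ and $\alpha,\beta\in\Q_p$ not both zero, we have
$\ord_p(\alpha^2-v\beta^2)=2\min(\ord_p\alpha,\ord_p\beta)$. Both $-q$ and $u$
are nonresidues. Thus the left side is zero or has even order, while the right
side is nonzero of odd order, and there is no solution.
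\end{proof}

\begin{prop}
\label{prop:semilocal}
Given a polynomial $f\in\Z[X_1,\ldots,X_m]$ and a finite set $\calF$ of
primes, one can decide from $\HTP(\Q)$, uniformly in $f$ and $\calF$, whether
$f$ has a rational root with no denominator divisible by a prime in $\calF$.
\end{prop}

\begin{proof}
For each prime $p$, let $g_p(t,x,y,z)$ be the difference of the two sides of
the corresponding equation in Lemma~\ref{lem:local}. For odd $p$, suitable $u$
and $q$ exist by Dirichlet's theorem and can be found by search, so $g_p$ is
computable from $p$. Now ask the oracle whether
\[
f(X_1,\ldots,X_m)^2+\sum_{p\in\calF}\,\sum_{j=1}^m
g_p(X_j,U_{p,j},V_{p,j},W_{p,j})^2
\]
has a rational root. By Lemma~\ref{lem:local}, it has one exactly when $f$ has
a root of the required kind.
\end{proof}

\begin{thebibliography}{EMPS17}

\bibitem[BB26]{BB26}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
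preprint, 2026, arXiv:2611.16130.

\bibitem[DPR61]{DPR61}
M.~Davis, H.~Putnam and J.~Robinson,
\emph{The decision problem for exponential diophantine equations},
Ann. of Math. (2) \textbf{74} (1961), 425--436.

\bibitem[Dek54]{Dek54}
J.~C.~E. Dekker,
\emph{A theorem on hypersimple sets},
Proc. Amer. Math. Soc. \textbf{5} (1954), 791--796.

\bibitem[DM58]{DM58}
J.~C.~E. Dekker and J.~Myhill,
\emph{Retraceable sets},
Canad. J. Math. \textbf{10} (1958), 357--373.

\bibitem[EES11]{EES11}
K.~Eisentr\"ager, G.~Everest and A.~Shlapentokh,
\emph{Hilbert's Tenth Problem and Mazur's conjectures in complementary
subrings of number fields},
Math. Res. Lett. \textbf{18} (2011), 1141--1162.

\bibitem[EMPS17]{EMPS17}
K.~Eisentr\"ager, R.~Miller, J.~Park and A.~Shlapentokh,
\emph{As easy as $\Q$: Hilbert's Tenth Problem for subrings of the rationals
and number fields},
Trans. Amer. Math. Soc. \textbf{369} (2017), 8291--8315; arXiv:1601.07158.

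\bibitem[JS12]{JS12}
C.~G. Jockusch, Jr. and P.~E. Schupp,
\emph{Generic computability, Turing degrees, and asymptotic density},
J. Lond. Math. Soc. (2) \textbf{85} (2012), 472--490.

\bibitem[Koe16]{Koe16}
J.~Koenigsmann,
\emph{Defining $\Z$ in $\Q$},
Ann. of Math. (2) \textbf{183} (2016), 73--93.

\bibitem[Mat70]{Mat70}
Yu.~V. Matiyasevich,
\emph{The Diophantineness of enumerable sets},
Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem[Mil16]{Mil16}
R.~Miller,
\emph{Baire category theory and Hilbert's Tenth Problem inside $\Q$},
2016, arXiv:1602.03239.

\bibitem[OAI26]{OAI26}
OpenAI,
\emph{Hilbert's tenth problem over the rational numbers},
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Poo03]{Poo03}
B.~Poonen,
\emph{Hilbert's Tenth Problem and Mazur's conjecture for large subrings
of $\Q$},
J. Amer. Math. Soc. \textbf{16} (2003), 981--990.

\bibitem[Rob49]{Rob49}
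J.~Robinson,
\emph{Definability and decision problems in arithmetic},
J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem[Ser73]{Ser73}
J.-P. Serre,
\emph{A Course in Arithmetic},
Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem[Tal80]{Tal80}
M.~Talagrand,
\emph{Compacts de fonctions mesurables et filtres non mesurables},
Studia Math. \textbf{67} (1980), 13--43.

\end{thebibliography}

\end{document}
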